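# The exact range of Fisher–KPP transition fronts for non-local diffusion in inhomogeneous media

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $u_t=J*u-u+f(x,u)$ with a KPP reaction, Lim and Zlatoš built transition fronts from solutions $e^{\lambda t}\phi(x)$ of the linearized equation. They required $f_u(\cdot,0)$ to be close to a constant and $\lambda$ to lie in an interval whose sharp endpoint they left open. We determine the exact set of admissible $\lambda$ in every medium. We find the sharp endpoint for all log-concave kernels, and for arbitrary kernels when the reaction is weak, and we show that beyond it there may be no transition front at all. In these cases the endpoint is the one predicted by the homogeneous equation. We also show that this prediction is false for some kernels.

## 1. Introduction

We study
$$u_t=Hu+f(x,u),\qquad Hu=J*u-u,\qquad x\in\mathbb R, \tag{1.1}$$
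under the following hypotheses, which are weaker than those of [1].

**(J)** $J$ is a bounded, even, compactly supported probability density that is bounded below by a positive constant near $0$. We put $\delta=\max\operatorname{supp}J$.

**(F)** $f$ and $f_u$ are bounded and continuous on $\mathbb R\times[0,1]$, and $f(x,0)=f(x,1)=0$. The function $a(x)=f_u(x,0)$ has $a_-:=\inf a>0$, and
$$a(x)g(u)\le f(x,u)\le a(x)u.$$
Here $g\in C^1[0,1]$ is positive on $(0,1)$, $g(0)=g(1)=0$, $g'(0)=1$, $g(u)/u$ is non-increasing, and $\int_0^1u^{-2}(u-g(u))\,du<\infty$.

Solutions are continuous and take values in $[0,1]$. A *transition front* is a solution on $\mathbb R^2$ such that $u(-\infty,t)=1$ and $u(+\infty,t)=0$ for all $t$, and
$$\sup_t\operatorname{diam}\{x:\varepsilon\le u(x,t)\le1-\varepsilon\}<\infty\quad\text{for each }\varepsilon>0.$$

Let $a_+=\sup a$ and $\mathcal L=H+a$, and let $\Lambda$ be the supremum of the spectrum of $\mathcal L$ on $L^2(\mathbb R)$. Since $H\le0$, testing with widely spread and with concentrated non-negative functions gives
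$$\max\{a_-,a_+-1\}\le\Lambda\le a_+ . \tag{1.2}$$

We call a transition front $u$ a **$\lambda$-front** if, for some $C\ge 1$,
$$C^{-1}\min\{v,1\}\le u\le C\min\{v,1\},\qquad v=e^{\lambda t}\phi(x),$$
where $\phi$ is a positive continuous solution of $\mathcal L\phi=\lambda\phi$.

### Previous results

Lim and Zlatoš [1] assumed in addition that $J\in C^1$ is non-increasing on $\mathbb R^+$, that $f\in C^2$ is non-increasing in $u$ near $1$, and slightly more on $g$. They found $\lambda_0=\lambda_0(J,a_-)>0$ such that $\lambda$-fronts exist whenever
$$a_+<\lambda<a_-+\lambda_0. \tag{1.3}$$
They remarked that they did not know the sharp value of $\lambda_0$.

To my knowledge this is still the best existence result for (1.1) with general spatial dependence. Other work on non-local equations treats periodic media [8, 9], time-dependent media [10], regularity and stability of given fronts [11, 12], and spreading speeds [13].

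More is known when $H$ is replaced by $\partial_{xx}$. Zlatoš [2] obtained $\lambda$-fronts for $\Lambda<\lambda<2a_-$. Nolen, Roquejoffre, Ryzhik and Zlatoš [3] showed that no front exists if $a-a_-$ has compact support and $\Lambda>2a_-$. Van Vleck and Zhang [7] gave a version of this for the nearest-neighbour lattice. In almost periodic media, the admissible speeds for these two local operators are almost completely known [4, 5, 6].

### New results

For each $\lambda>\Lambda$, the equation $\mathcal L\phi=\lambda\phi$ has a unique positive continuous solution $\phi_\lambda$ that is square integrable at $+\infty$ and has $\phi_\lambda(0)=1$ (Lemma 3.2). Put $v_\lambda=e^{\lambda t}\phi_\lambda$. A level set of $v_\lambda$ travels from $x$ to $y$ in time
$$T_\lambda(x,y)=\frac1\lambda\log\frac{\phi_\lambda(x)}{\phi_\lambda(y)}.$$
Let $E$ be the set of $\lambda>\Lambda$ for which there are $\mu>\lambda$, $\varepsilon>0$ and $C$ such that
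$$T_\mu(x,y)\ge(1+\varepsilon)T_\lambda(x,y)-C\qquad\text{for all }x\le y. \tag{1.4}$$
This set depends only on $J$ and $a$.

**Theorem 1 (exact range).** *Assume (J) and (F). Then $E=(\Lambda,\lambda_c)$ for some $\lambda_c\in[\Lambda,\infty)$. For $\lambda\in\mathbb R$, a $\lambda$-front exists if and only if $\Lambda<\lambda<\lambda_c$. In that case there is one that is non-decreasing in $t$ and satisfies*
$$h(v_\lambda)\le u\le\min\{v_\lambda,1\}, \tag{1.5}$$
*where $h>0$ is non-decreasing, $h(r)/r\to1$ as $r\to0$, and $h(r)\to1$ as $r\to\infty$.*

To estimate $\lambda_c$, set
$$M(s)=\int J(z)e^{sz}dz,\qquad k_\alpha(p)=M(p)-1+\alpha\qquad(\alpha>0).$$
The functions $pM'(p)-M(p)+1$ and $(\delta p-1)M(p)+1$ increase from $0$ to $\infty$ on $[0,\infty)$. Let $p_*(\alpha)$ and $p_\flat(\alpha)$ be the respective points where they equal $\alpha$, and put
$$\lambda_*(\alpha)=k_\alpha(p_*(\alpha)),\qquad \lambda_\flat(\alpha)=k_\alpha(p_\flat(\alpha)).$$
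The speed $k_\alpha(p)/p$ decreases strictly on $(0,p_*]$ and increases strictly on $[p_*,\infty)$. If $a\equiv\alpha$, then $\phi_\lambda=e^{-px}$ with $k_\alpha(p)=\lambda$, so $\lambda_c=\lambda_*(\alpha)$. Thus $\lambda_*(\alpha)$ is the non-local counterpart of $2\alpha$.

**Theorem 2 (sharp constant).** *Assume (J) and (F).*

1. *If $J$ is log-concave, then $\lambda$-fronts exist for all $\lambda\in(\Lambda,\lambda_*(a_-))$.*
2. *For every $J$ there is $\alpha_0(J)>0$ such that the same holds whenever $a_-\le\alpha_0(J)$.*
3. *In all cases $\lambda$-fronts exist for all $\lambda\in(\Lambda,\lambda_\flat(a_-))$. Moreover, $(\lambda_\flat(\alpha)-\alpha)/(\lambda_*(\alpha)-\alpha)\to1$ as $\alpha\to\infty$.*

So in (1.3), $a_+$ is replaced by $\Lambda$, and in cases 1 and 2 the sharp constant is
$$\lambda_0=M(p_*(a_-))-1. \tag{1.6}$$
For every kernel, (1.6) is asymptotically sharp as $a_-\to\infty$.

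**Theorem 3 (non-existence).** *Assume (J) and (F). If $a(x)\to\alpha$ as $x\to-\infty$ and $\Lambda>\lambda_*(\alpha)$, then (1.1) has no transition front.*

For any $\beta>\lambda_*(\alpha)$, this applies when $\alpha\le a\le\beta$, $a=\beta$ on a long enough interval, and $a=\alpha$ outside a compact set. Hence (1.6) is also the sharp bound on $a_+-a_-$ that guarantees a transition front of any kind.

The result of [2] suggests that (1.6) should always hold. It does not.

**Theorem 4 (counterexample).** *There are a smooth kernel $J$, satisfying (J) and non-increasing on $\mathbb R^+$, and a smooth periodic $a>0$ such that $\max\{a_+,\lambda_c\}<\lambda_*(a_-)$.*

Theorem 1 also gives a non-local version of the existence result of Nadin and Rossi [4] for supercritical speeds.

**Corollary 5.** *Let $a$ be almost periodic and $\lambda>\Lambda$. Then $R/T_\lambda(x,x+R)$ converges as $R\to\infty$, uniformly in $x$, to some $c(\lambda)\in(0,\infty)$. Transition fronts exist with every global mean speed in $\big(\inf_{\lambda>\Lambda}c(\lambda),\ \lim_{\lambda\downarrow\Lambda}c(\lambda)\big)$.*

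Theorem 1 does not classify fronts that are not $\lambda$-fronts, such as the minimal-speed wave of a homogeneous medium. The function $h$ in (1.5) depends on $\lambda$ and on the medium, whereas on the smaller range (1.3) it is chosen in [1] to depend only on $g$. The borderline case $\Lambda=\lambda_*(\alpha)$ of Theorem 3 is not treated.

## 2. Preliminaries

Constants $c,C>0$ may change from line to line and never depend on space or time variables. We write $\delta_z$, with a subscript, for the unit mass at $z$.

The operator $\mathcal L$ is bounded in each norm $\sup_x e^{-K|x|}|w(x)|$. So $e^{t\mathcal L}$ acts on exponentially bounded Borel functions, and Duhamel's formula holds for them. For $w\ge0$, the power series gives
$$e^{t\mathcal L}w\ge e^{tH}w=e^{-t}\sum_{n\ge0}\frac{t^n}{n!}J^{*n}*w.$$

**Comparison principle.** We use the following standard form. Let $\Omega\subset\mathbb R\times[s,T]$ be such that $(x,t)\in\Omega$ implies $\{x\}\times[s,t]\subset\Omega$. Let $w$ be Borel, locally bounded, locally Lipschitz in $t$, and bounded above on $\Omega$. Suppose that $w_t\le J*w+\beta w$ on $\Omega$ (for each $x$ and a.e. $t$), with $\beta$ bounded. Suppose also that $w\le0$ on $\Omega\cap\{t=s\}$, and at each point outside $\Omega$ within distance $\delta$ of a point of $\Omega$ with the same $t$. Then $w\le0$ on $\Omega$. This follows by integrating in $t$ and applying Gronwall's inequality to $\sup w_+$.

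**Harnack inequalities** (compare [14]). Given $R$, some $J^{*n}$ is bounded below by a positive constant on $[-R-\delta,R+\delta]$. Hence $(J^{*n}*w)(y)\ge c(J*w)(x)$ for $w\ge0$ and $|x-y|\le R$. If $\lambda>0$, $\varphi\ge0$ and $\mathcal L\varphi\le\lambda\varphi$ on $\mathbb R$, then $\varphi\ge(1+\lambda)^{-n}J^{*n}*\varphi$. Therefore
$$\varphi(y)\ge c_R(J*\varphi)(x)\qquad(|x-y|\le R). \tag{2.1}$$
If moreover $\lambda>\Lambda$ and $\mathcal L\varphi(x)=\lambda\varphi(x)$, then $J*\varphi(x)\ge(\lambda-\Lambda)\varphi(x)$ by (1.2), so
$$\varphi(y)\ge c_R\,\varphi(x)\qquad(|x-y|\le R). \tag{2.2}$$
Solutions of (1.1) satisfy $u_t\ge Hu$, and so
$$u(y,t+1)\ge c_R(J*u)(x,t)\qquad(|x-y|\le R). \tag{2.3}$$

The next lemma is the well-known hair-trigger effect.

**Lemma 2.1.** *For all $\eta,\varepsilon>0$ there is $T$ such that any solution on $\mathbb R^2$ with $(J*u)(x,t_0)\ge\eta$ satisfies $u(x,t)\ge1-\varepsilon$ for $t\ge t_0+T$.*

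*Proof.* Choose $\sigma\in(0,\pi/\delta)$ with $1-M(i\sigma)\le a_-/2$. Let $\chi(y)=\cos\sigma y$ for $|y|\le\pi/(2\sigma)$, and $\chi=0$ elsewhere. Since $\chi(y)\ge\cos\sigma y$ for $|y|\le 3\pi/(2\sigma)$, we have $H\chi\ge-\frac12a_-\chi$. So for small $\eta'>0$, $\eta'\chi$ is a stationary subsolution of $w_t=Hw+a_-g(w)$. The solution $w$ starting from it increases pointwise to a stationary solution $W\le1$. Since $W\ge J*W$, we have $W>0$.

Take $0\le\zeta\in C_c^2$ with $\zeta(0)=1$. As $J$ is even,
$$a_-\int g(W)\,\zeta(\cdot/R)=-\int W\,H[\zeta(\cdot/R)]=O(1/R).$$
Thus $W=1$ a.e., and then $W\ge J*W=1$ everywhere. By (2.3), $u(x+\cdot,t_0+1)\ge\eta'\chi$ for some $\eta'$ depending only on $\eta$. Hence $u(x,t_0+1+t)\ge w(0,t)\to1$. ∎

## 3. The linear problem

**Lemma 3.1.** *Let $\lambda>\Lambda$ and let $w$ be locally bounded with $w_+\in L^2(x_0,\infty)$. If $\mathcal Lw\ge\lambda w$ on $(x_0,\infty)$ and $w\le0$ on $[x_0-\delta,x_0]$, then $w\le0$ on $(x_0,\infty)$.*

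*Proof.* The function $W=w_+1_{(x_0,\infty)}$ satisfies $\mathcal LW\ge\lambda W$ where $W>0$. So $\Lambda\|W\|_2^2\ge\lambda\|W\|_2^2$, and $W=0$ a.e. Then $(1+\lambda-a)w\le J*w\le0$ on $(x_0,\infty)$. ∎

Call a positive Borel function $\psi$ *tame* if $\psi(y)\le C\psi(x)$ whenever $|x-y|\le1$. For $x\le y$ put
$$P[\psi](x,y)=\log\frac{\psi(x)}{\psi(y)},\qquad P_\lambda=P[\phi_\lambda].$$
Write $F\succeq G$ if $F(x,y)\ge G(x,y)-C$ for all $x\le y$.

**Lemma 3.2.** *Let $\lambda>\Lambda$.*

1. *The solution $\phi_\lambda$ exists, is unique and tame, and $P_\lambda\succeq\gamma(y-x)$ for some $\gamma>0$. The constants depend only on $J,\lambda,\Lambda$.*
2. *Let $\psi$ be tame. If $\mathcal L\psi\le\lambda\psi$, then $P_\lambda\succeq P[\psi]$. If $\mathcal L\psi\ge\lambda\psi$ and $\psi\in L^2(0,\infty)$, then $P[\psi]\succeq P_\lambda$.*

*Proof.* The resolvent $\mathcal R_\lambda=\int_0^\infty e^{-\lambda t}e^{t\mathcal L}dt$ preserves positivity on $L^2$. For a bounded interval $I$, we represent $\varphi=\mathcal R_\lambda1_I$ pointwise by
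$$\varphi=\frac{J*\varphi+1_I}{1+\lambda-a}. \tag{3.1}$$
It is positive by (2.1), and it is bounded by a constant that depends on $I$ only through $|I|$.

Let $\varphi_j=\mathcal R_\lambda1_{[-j-1,-j]}$. Fix $x>-j+2\delta$ and put $W=\varphi_j1_{(x,\infty)}$. Then $\xi=(\lambda-\mathcal L)W$ is supported in $[x-\delta,x+\delta]$, and $|\xi|\le C\varphi_j(x)$ by (2.2).

We use the Combes–Thomas argument [15]. Choose $\gamma>0$ with $e^{\gamma\delta}-1\le(\lambda-\Lambda)/2$, and let $\rho(y)=\exp(\gamma\min\{(y-x)_+,N\})$. Then $\|\rho\mathcal L\rho^{-1}-\mathcal L\|\le e^{\gamma\delta}-1$, so
$$\|\rho W\|_2\le\frac2{\lambda-\Lambda}\|\rho\xi\|_2\le C\varphi_j(x).$$
Letting $N\to\infty$ and using (2.2) gives $\varphi_j(y)\le Ce^{-\gamma(y-x)}\varphi_j(x)$ for $y\ge x$.

By (2.2), the functions $\varphi_j/\varphi_j(0)$ are locally uniformly bounded above and below for large $j$. Their convolutions with $J$ are therefore locally equicontinuous. By (3.1), a subsequence converges locally uniformly to a solution $\phi_\lambda$ with the bounds in part 1.

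Part 2 follows from Lemma 3.1 with $x_0=x$, applied to $\phi_\lambda/\phi_\lambda(x)-C\psi/\psi(x)$ in the first case and to $\psi/\psi(x)-C\phi_\lambda/\phi_\lambda(x)$ in the second.

For uniqueness, let $\tilde\phi$ be another positive solution in $L^2(0,\infty)$. It is tame by (2.2), so part 2 gives $m:=\inf\tilde\phi/\phi_\lambda>0$. If $\tilde\phi-m\phi_\lambda\not\equiv0$, it is positive by (2.2). The same argument then gives $\inf(\tilde\phi-m\phi_\lambda)/\phi_\lambda>0$, a contradiction. ∎

Define $p_\lambda>0$ by $k_{a_-}(p_\lambda)=\lambda$. Then $\mathcal Le^{-p_\lambda x}\ge\lambda e^{-p_\lambda x}$, so
$$p_\lambda(y-x)\succeq P_\lambda. \tag{3.2}$$
For $\lambda_1,\lambda_2>\Lambda$, $s\in(0,1)$ and $\psi=\phi_{\lambda_1}^s\phi_{\lambda_2}^{1-s}$, Hölder's inequality gives
$$J*\psi\le(1+\lambda_1-a)^s(1+\lambda_2-a)^{1-s}\psi\le\big(1+s\lambda_1+(1-s)\lambda_2-a\big)\psi.$$
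Hence
$$P_{s\lambda_1+(1-s)\lambda_2}\succeq sP_{\lambda_1}+(1-s)P_{\lambda_2}. \tag{3.3}$$
In this notation, (1.4) says that $\lambda\in E$ if and only if
$$P_\mu\succeq\theta P_\lambda\quad\text{for some }\mu>\lambda\text{ and }\theta>\mu/\lambda. \tag{3.4}$$

**Lemma 3.3.** *If $\Lambda<\lambda'<\lambda$ and $\lambda\in E$, then $P_\lambda\succeq\theta'P_{\lambda'}$ for some $\theta'>\lambda/\lambda'$. Moreover, $E=(\Lambda,\lambda_c)$ with $\lambda_c<\infty$.*

*Proof.* Take $\mu,\theta$ from (3.4) and write $\lambda=s\lambda'+(1-s)\mu$. By (3.3),
$$(1-(1-s)\theta)P_\lambda\succeq sP_{\lambda'}.$$
The coefficient on the left is positive, since $P_\lambda$ and $P_{\lambda'}$ tend to infinity with $y-x$. It is less than $1-(1-s)\mu/\lambda=s\lambda'/\lambda$. This proves the first claim and shows that $\lambda'\in E$.

Now fix $\lambda'$ and take $\lambda''>\lambda$ close to $\lambda$. Then $\lambda=s\lambda'+(1-s)\lambda''$ with $s$ small, and (3.3) gives $P_\mu\succeq\theta(1-s)P_{\lambda''}$. Thus $\lambda''\in E$, and $E$ is open.

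Finally, for fixed $\lambda'$, the first claim, Lemma 3.2 and (3.2) give $p_\lambda\ge c\lambda$ for all $\lambda\in E$ above $\lambda'$. Since $p_\lambda=O(\log\lambda)$ as $\lambda\to\infty$, $E$ is bounded. ∎

## 4. Proof of Theorem 1

### 4.1. Existence for $\lambda\in E$

Write $\phi=\phi_\lambda$ and $v=v_\lambda$. Take $\mu,\theta$ from (3.4) and put $\sigma=\theta\lambda-\mu>0$. Controlling the nonlinear term by $v^\theta$ is classical for KPP equations (see, e.g., [4]). The truncation in Step 2 is in the spirit of $L\log L$ arguments for branching random walks [19].

**Step 1: a semigroup estimate.** Fix $x$. For $y\le x$, (3.4) gives $(\phi(y)/\phi(x))^\theta\le C\phi_\mu(y)/\phi_\mu(x)$. For $y\ge x$, the ratio $\phi(y)/\phi(x)$ is bounded. So on all of $\mathbb R$,
$$\Big(\frac{\phi}{\phi(x)}\Big)^\theta\le C\frac{\phi_\mu}{\phi_\mu(x)}+C\frac{\phi}{\phi(x)}.$$
Applying $e^{r\mathcal L}$ and evaluating at $x$ gives $e^{r\mathcal L}\phi^\theta\le Ce^{\mu r}\phi^\theta$. Equivalently,
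$$e^{r\mathcal L}\big[v(\cdot,t-r)^\theta\big]\le Ce^{-\sigma r}v(\cdot,t)^\theta\qquad(r\ge0). \tag{4.1}$$

**Step 2: construction.** Let $u^s$ solve (1.1) for $t\ge s$, with $u^s(\cdot,s)=\min\{v(\cdot,s),1\}$. By comparison, $u^s\le\min\{v,1\}$, and $u^s$ decreases as $s\downarrow-\infty$ to a limit $u$. Also $u^{s+\tau}(\cdot,t+\tau)\ge u^s(\cdot,t)$ for $\tau>0$, so $u$ is non-decreasing in $t$.

Let $\omega(r)=1-g(r)/r$ on $(0,1]$ and $\omega(r)=1$ for $r>1$. This function is non-decreasing, and $\int_0^1\omega(r)\,dr/r<\infty$. For every $\eta>0$,
$$(\partial_t-\mathcal L)(v-u^s)=au^s-f(x,u^s)\le a_+v\,\omega(v)\le a_+\big(\omega(\eta)v+\eta^{1-\theta}v^\theta\big).$$
At time $s$ we have $v-u^s\le v^\theta$.

Fix $(x,t)$ and put $V=v(x,t)$. In Duhamel's formula, use at time $t-r$ the value
$$\eta=V^{1/2}e^{-\beta r},\qquad\beta=\frac{\sigma}{2(\theta-1)}.$$
By (4.1), the contribution of the initial datum vanishes as $s\to-\infty$, and
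$$
\begin{aligned}
0\le1-\frac{u(x,t)}V&\le a_+\int_0^\infty\Big[\omega(V^{1/2}e^{-\beta r})+CV^{(\theta-1)/2}e^{-\sigma r/2}\Big]dr\\
&\le C\int_0^{\sqrt V}\frac{\omega(\eta)}\eta\,d\eta+CV^{(\theta-1)/2}.
\end{aligned}\tag{4.2}
$$
The right side tends to $0$ as $V\to0$.

**Step 3: continuity.** The limit $u$ is uniformly Lipschitz in $t$ and satisfies the time-integrated equation, and $J*u$ is continuous. So for each $x$, the function $u(x,\cdot)$ solves
$$Y'=(J*u)(x,t)-Y+f(x,Y),\qquad0\le Y\le\min\{v(x,t),1\},\qquad t\in\mathbb R. \tag{4.3}$$
This problem has only one solution. Indeed, by (1.2) we can choose $\lambda'\in(a(x)-1,\lambda)$. For very negative $s<t$, the difference $d$ of two solutions satisfies
$$|d(t)|\le e^{\lambda'(t-s)}|d(s)|\le e^{\lambda'(t-s)}e^{\lambda s}\phi(x).$$
Letting $s\to-\infty$ gives $d(t)=0$, so $d\equiv0$.

If $x_n\to x$, every locally uniform subsequential limit of $u(x_n,\cdot)$ solves (4.3). By the Arzelà–Ascoli theorem, $u$ is continuous.

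**Step 4: the profile.** Let $h(r)=\inf\{u(x,t):v(x,t)=r\}$. It is non-decreasing because $u$ is non-decreasing in $t$. By (4.2), $h(r)/r\to1$ as $r\to0$, and so $h>0$.

If $v(x,t_0)=1$, tameness gives $(J*u)(x,t_0)\ge h(c)$. By Lemma 2.1, $u(x,t)\ge1-\varepsilon$ once $v(x,t)\ge e^{\lambda T}$. Hence $h(\infty)=1$, which proves (1.5). Together with $P_\lambda\succeq\gamma(y-x)$, (1.5) gives the limits at $\pm\infty$ and the bounded width.

### 4.2. A $\lambda$-front forces $\lambda>\Lambda$

Let $u$ be a $\lambda$-front with associated solution $\phi$. For $w\in C_c(\mathbb R)$ and $\zeta=w/\phi$, we have the ground state identity
$$\langle(\lambda-\mathcal L)w,w\rangle=\frac12\iint J(x-y)\phi(x)\phi(y)\big(\zeta(x)-\zeta(y)\big)^2dx\,dy. \tag{4.4}$$
Thus $\lambda\ge\Lambda>0$.

The bounded width of $u$ now shows that the sets $\{r/2\le\phi\le r\}$, $r>0$, have diameters bounded by some $L$. Since $\phi$ is continuous and $\phi(+\infty)=0$, it follows that $\phi(y)\le\phi(x)/2$ for $y\ge x+L$. For $|x-y|\le1$, (2.1) gives
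$$\phi(x)\ge c(J*\phi)(y-L-\delta)\ge2c\,\phi(y).$$
So $\phi$ is tame, and $P[\phi]\succeq\gamma(y-x)$ for some $\gamma>0$.

Let $J_+=2J1_{(0,\infty)}$ and $Bw=\phi\cdot\big(J_+*(w/\phi)\big)$. On $L^2$ we have $\|B^n\|\le C\big(\int J_+(z)e^{-\gamma z}dz\big)^n$, so $I-B$ is invertible. Jensen's inequality, tameness and (4.4) give
$$\|w\|_2^2\le C\|(I-B)w\|_2^2\le C\langle(\lambda-\mathcal L)w,w\rangle.$$
Hence $\lambda>\Lambda$, and $\phi$ is a multiple of $\phi_\lambda$.

### 4.3. A $\lambda$-front forces $\lambda\in E$

Write $\phi=\phi_\lambda$ and $v=v_\lambda$. After a time shift,
$$c_0\min\{v,1\}\le u\le\min\{v,1\}\qquad\text{for some }c_0\in(0,1).$$
As in Step 4 above, $u\to1$ uniformly as $v\to\infty$. The function $(\partial_t-\mathcal L)(v-u)=au-f(x,u)$ is non-negative. Since $f\le C(1-u)$, it is at least $a_-/2$ on $\{v>V_0\}$ for some $V_0$.

Define
$$D_s(\cdot,t)=\int_0^{t-s}e^{r\mathcal L}1_{\{v(\cdot,t-r)>V_0\}}\,dr,\qquad D=\lim_{s\to-\infty}D_s.$$
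Duhamel's formula gives $D\le\frac2{a_-}(v-u)\le Cv$. So
$$m(\rho):=\sup\{D/v:\ v\le\rho\}$$
is bounded and non-decreasing. We show that it decays like a power as $\rho\to0$, using time shifts of $u$ as barriers.

Let $A=2/c_0$, and take $C_1\ge1$ with $\phi(y)\le C_1\phi(x)$ for $|x-y|\le\delta$. For $0<\rho\le V_0/A$ put
$$d_\rho(x,t)=v(x,t)-\rho\,u(x,t-\lambda^{-1}\log\rho).$$
Then $d_\rho\ge0$ and $(\partial_t-\mathcal L)d_\rho\ge0$. Moreover,
$$d_\rho\ge(1-c_0/2)v\ \text{ on }\{v\ge A\rho\},\qquad d_\rho\le(1-c_0)v\ \text{ on }\{v\le\rho\}.$$
On $\Omega=\{t\ge s,\ v\le A\rho\}$ we have $(\partial_t-\mathcal L)D_s=0$. The inequality
$$D_s\le\frac{m(C_1A\rho)}{1-c_0/2}\,d_\rho$$
holds at $t=s$ and on $\{A\rho<v\le C_1A\rho\}$. By comparison it holds on $\Omega$. Letting $s\to-\infty$ gives
$$m(\rho)\le\frac{1-c_0}{1-c_0/2}\,m(C_1A\rho).$$
Iterating, we obtain $D\le C\min\{v,v^{1+\varepsilon}\}$ for some $\varepsilon>0$.

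Fix $\theta\in(1,1+\varepsilon)$ and set $\Psi=\int_0^\infty e^{-\theta\lambda r}e^{r\mathcal L}\phi^\theta\,dr$. By Tonelli's theorem,
$$\Psi(x)=\theta\lambda V_0^\theta\int_{\mathbb R}e^{-\theta\lambda t}D(x,t)\,dt\le C\phi(x)^\theta\int_0^\infty\frac{\min\{V,V^{1+\varepsilon}\}}{V^{\theta+1}}\,dV\le C\phi(x)^\theta.$$
Also $\Psi\ge c\phi^\theta$, because $e^{r\mathcal L}\phi^\theta\ge e^{-r}\phi^\theta$. So $\Psi$ is tame.

At each $x$, the integrand defining $\Psi$ and its $r$-derivative are integrable in $r$. Integrating the derivative gives $(\theta\lambda-\mathcal L)\Psi=\phi^\theta\ge c\Psi$. Hence $\mathcal L\Psi\le\mu\Psi$ for some $\mu\in(\lambda,\theta\lambda)$. Lemma 3.2 yields $P_\mu\succeq P[\Psi]\succeq\theta P_\lambda$, which is (3.4). With Lemma 3.3, this proves Theorem 1. ∎

### 4.4. Proof of Corollary 5

All elements $\tilde a$ of the hull of $a$, which is compact in the uniform norm, have the same $\Lambda$. By the uniform bounds and the uniqueness in Lemma 3.2, $\phi_\lambda(1)$ depends continuously on $\tilde a$. So $z\mapsto P_\lambda(z,z+1)$ is almost periodic and has a uniform mean $\Gamma(\lambda)$. By tameness,
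$$P_\lambda(x,y)=\int_x^yP_\lambda(z,z+1)\,dz+O(1).$$
Thus $c(\lambda)=\lambda/\Gamma(\lambda)$. The function $\Gamma$ is positive by Lemma 3.2 and concave by (3.3).

Given $c_0$ in the stated interval, choose $\mu$ with $c(\mu)<c_0$, and then $\lambda\in(\Lambda,\mu)$ with $c(\lambda)=c_0$. Then (1.4) holds. The resulting front is located at points $X(t)$ with $v_\lambda(X(t),t)=1$, and $(X(t+\tau)-X(t))/\tau\to c_0$ as $\tau\to\infty$, uniformly in $t$. ∎

## 5. Proof of Theorem 2

We reduce the problem to an inequality for the homogeneous Green function. For $p>0$, the operator $\mathcal G_p=(M(p)-J*)^{-1}$ is given by
$$\mathcal G_pw=\frac{w}{M(p)}+G_p*w,\qquad G_p=\sum_{n\ge1}\frac{J^{*n}}{M(p)^{n+1}}.$$

**Lemma 5.1.** *Let $\Lambda<\lambda<\mu$, $p=p_\lambda$ and $p'=p_\mu$. Suppose that $G_{p'}(z)\le e^{-\kappa|z|}G_p(z)$ a.e., where $1+\kappa/p>\mu/\lambda$. Then $\lambda\in E$.*

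*Proof.* Let $q=a-a_-\ge0$. As quadratic forms, $\mathcal G_p^{-1}-q=\lambda-\mathcal L\ge\varepsilon\mathcal G_p^{-1}$ for some $\varepsilon>0$. So $\|\mathcal G_p^{1/2}q\,\mathcal G_p^{1/2}\|<1$, and
$$\mathcal R_\lambda=\sum_{n\ge0}\mathcal G_p(q\,\mathcal G_p)^n.$$
The same holds for $\mu$ and $p'$.

Let $I=[x-\delta,x]$. All kernels in these series are non-negative. Comparing them term by term and using the triangle inequality gives
$$\mathcal R_\mu1_I(y)\le e^{-\kappa(y-x)}\,\mathcal R_\lambda1_I(y)\qquad\text{for a.e. }y>x.$$
By (3.1), $\mathcal R_\lambda1_I$ and $\mathcal R_\mu1_I$ are bounded above and below on $I$ by positive constants independent of $x$. By Lemma 3.1, they are comparable on $(x,\infty)$ to $\phi_\lambda/\phi_\lambda(x)$ and $\phi_\mu/\phi_\mu(x)$, respectively. With (3.2) we get
$$P_\mu\succeq P_\lambda+\kappa(y-x)\succeq(1+\kappa/p)P_\lambda,$$
which is (3.4). ∎

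The next proof combines total positivity [16] with two classical path decompositions for random walks [17, Ch. XII].

**Lemma 5.2.** *If $J$ is log-concave, then $p\mapsto e^{pz}G_p(z)$ is non-increasing on $(0,\infty)$ for a.e. $z>0$.*

*Proof.* Log-concavity gives
$$J(x-y)J(x'-y')\ge J(x-y')J(x'-y)\qquad(x\le x',\ y\le y'). \tag{5.1}$$
For non-negative functions on $[0,\infty)$, write $\psi\ll\tilde\psi$ if $\psi(x)\tilde\psi(x')\ge\psi(x')\tilde\psi(x)$ whenever $x\le x'$. Let $K\psi(x)=\int_0^\infty J(x-y)\psi(y)\,dy$ for $x\ge0$.

The operator $K$ preserves $\ll$, because $K\psi(x)K\tilde\psi(x')-K\psi(x')K\tilde\psi(x)$ equals
$$\iint_{0\le y<y'}\big[J(x-y)J(x'-y')-J(x-y')J(x'-y)\big]\big[\psi(y)\tilde\psi(y')-\psi(y')\tilde\psi(y)\big]\,dy\,dy'.$$

**Step 1: the killed walk.** Let $j_1=J|_{[0,\infty)}$ and $j_{n+1}=Kj_n$. Then $j_n$ is the density at time $n$ of the walk with step density $J$, started at $0$ and killed on entering $(-\infty,0)$. Set
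$$r_p=\sum_{n\ge1}M(p)^{-n}j_n,\qquad U_p(dx)=\delta_0(dx)+r_p(x)\,dx.$$
The function $r_p$ is finite and positive on $[0,\infty)$, and it is non-increasing in $p$.

By (5.1) with $y=0$, we have $j_1\ll K\psi$ for every $\psi\ge0$. Applying powers of $K$ gives $j_n\ll j_l$ for $n<l$. Let $p<p'$, $b=M(p)$, $b'=M(p')$ and $0\le x\le z$. Then
$$r_{p'}(x)r_p(z)-r_{p'}(z)r_p(x)=\sum_{n<l}\big(b'^{-n}b^{-l}-b'^{-l}b^{-n}\big)\big(j_n(x)j_l(z)-j_n(z)j_l(x)\big)\ge0.$$
Consequently,
$$\text{the measure }\ \frac{U_p(dx)}{r_p(z)}\ \text{ on }[0,z]\text{ is non-decreasing in }p. \tag{5.2}$$

**Step 2: survival probabilities.** Consider the walk with step density $e^{py}J(y)/M(p)$. It has positive drift. Let $\pi_p(x)>0$ be the probability that, started at $x\ge0$, it never enters $(-\infty,0)$. With $e_p(x)=e^{px}$,
$$e_p\pi_p=\lim_{n\to\infty}M(p)^{-n}K^ne_p.$$
For $p<p'$ we have $e_p\ll e_{p'}$, and hence $e_p\pi_p\ll e_{p'}\pi_{p'}$. Therefore, for each $y\ge0$,
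$$\psi_p(y):=\frac{e^{py}\pi_p(y)}{\pi_p(0)}\ \text{ is non-decreasing in }p. \tag{5.3}$$

**Step 3: the last visit to $[0,z]$.** Start this walk at $0$, and decompose the survival event according to the last visit to $[0,z]$. If the walk jumps from $x$ to $z+y$ at that visit, it must afterwards stay above $z$. This gives
$$\pi_p(0)=\int_{[0,z]}e^{px}U_p(dx)\int_0^\infty\frac{e^{p(z+y-x)}J(z+y-x)}{M(p)}\,\pi_p(y)\,dy.$$
Rearranging,
$$\frac{M(p)}{e^{pz}r_p(z)}=\int_{[0,z]}\frac{U_p(dx)}{r_p(z)}\int_0^\infty J(z+y-x)\,\psi_p(y)\,dy.$$
By (5.2) and (5.3), $e^{pz}r_p(z)/M(p)$ is non-increasing in $p$ for every $z>0$.

**Step 4: the minimum of the path.** Split a path of the $J$-walk from $0$ to $z>0$ at its minimum $-y$, and reverse the first part. Since $J$ is even,
$$J^{*n}(z)=j_n(z)+\sum_{i=1}^{n-1}\int_0^\infty j_i(y)\,j_{n-i}(z+y)\,dy\qquad\text{for a.e. }z>0.$$
Summing over $n$ gives
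$$e^{pz}G_p(z)=\int_{[0,\infty)}\frac{e^{p(z+y)}r_p(z+y)}{M(p)}\;e^{-py}\;U_p(dy).$$
Each of the three factors is non-increasing in $p$. ∎

**Lemma 5.3.** *For every $J$ satisfying (J) there is $\bar p>0$ such that $p\mapsto e^{pz}G_p(z)$ is non-increasing on $(0,\bar p]$ for a.e. $z>0$.*

*Proof.* The function $M$ is entire. It tends to $0$ as $|\operatorname{Im}s|\to\infty$, uniformly in vertical strips, and $|M(i\xi)|<1$ for real $\xi\ne0$. So for some $\sigma>0$, the only zero of $1-M$ in $|\operatorname{Re}s|\le\sigma$ is the double zero at $0$.

By Rouché's theorem, for small $p\le\sigma/2$ the only zeros of $M(p)-M(s)$ in this strip are $\pm p$. Also $|M(p)-M(s)|\ge c$ on $\operatorname{Re}s=\sigma$, uniformly for small $p$.

Apply Fourier inversion to the terms $n\ge2$ of $G_p$, and move the contour to $\operatorname{Re}s=\sigma$. This gives
$$e^{pz}G_p(z)=\frac1{M'(p)}+\frac{e^{pz}J(z)}{M(p)^2}+\frac1{2\pi i}\int_{\operatorname{Re}s=\sigma}\frac{M(s)^2e^{(p-s)z}}{M(p)^2\,(M(p)-M(s))}\,ds.$$
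By Plancherel's theorem, $M$ is square integrable on this line. So the $p$-derivatives of the last two terms are bounded uniformly in $z>0$ and small $p$. The derivative of the first term is $-M''(p)/M'(p)^2$, which tends to $-\infty$ as $p\to0$. ∎

**Proof of Theorem 2.** For part 2, choose $\alpha_0$ with $p_*(\alpha_0)=\bar p$. In parts 1 and 2, take $\Lambda<\lambda<\mu<\lambda_*(a_-)$, so that $p_\lambda<p_\mu<p_*(a_-)$. Lemma 5.2 or Lemma 5.3 gives the kernel bound in Lemma 5.1 with $\kappa=p_\mu-p_\lambda$. Since $k_{a_-}(p)/p$ decreases strictly on $(0,p_*]$,
$$1+\frac{\kappa}{p_\lambda}=\frac{p_\mu}{p_\lambda}>\frac\mu\lambda.$$
Thus $\lambda\in E$, and Theorem 1 applies.

For part 3, note that $J^{*n}$ vanishes for $|z|>n\delta$. So the kernel bound always holds with
$$\kappa=\frac1\delta\log\frac{M(p_\mu)}{M(p_\lambda)}=\frac1\delta\log\Big(1+\frac{\mu-\lambda}{M(p_\lambda)}\Big).$$
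For $\mu$ close to $\lambda$, we have $1+\kappa/p_\lambda>\mu/\lambda$ provided $\delta p_\lambda M(p_\lambda)<\lambda$. This condition is equivalent to $\lambda<\lambda_\flat(a_-)$.

Finally, $M'\le\delta M$ gives $p_\flat\le p_*$. For $\alpha>1$, the defining equations give
$$1\ge\frac{M(p_\flat)}{M(p_*)}=\frac{p_*M'(p_*)/M(p_*)-1}{\delta p_\flat-1}\ge\frac{p_*M'(p_*)/M(p_*)-1}{\delta p_*-1}.$$
As $\alpha\to\infty$, we have $p_*\to\infty$ and $M'(p_*)/M(p_*)\to\delta$, so the right side tends to $1$. ∎

## 6. Proof of Theorem 3

The outline follows [3]: a growth bound near the origin is carried to the left. We do this with truncated oscillating subsolutions, as in [18].

Write $k=k_\alpha$ and $p_*=p_*(\alpha)$. Fix $p>p_*$ with $k(p)<\Lambda$. Then $k'(p)>k(p)/p>k(p_*)/p_*$. For $\varepsilon>0$ put
$$\nu=\operatorname{Re}k(p+i\varepsilon)-2\varepsilon,\qquad V=\frac{\operatorname{Im}k(p+i\varepsilon)}{\varepsilon},\qquad R=\frac\pi{2\varepsilon}.$$
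As $\varepsilon\to0$, we have $\nu\to k(p)$ and $V\to k'(p)$. Fix $\varepsilon<\pi/\delta$ so small that
$$\alpha+\varepsilon<\nu<\Lambda,\qquad\nu<pV,\qquad\nu p_*/p>k(p_*)+\varepsilon. \tag{6.1}$$
After a translation, $|a-\alpha|\le\varepsilon$ on $(-\infty,R+\delta]$. Suppose that $u$ is a transition front, and let $\bar u=J*u$.

**Step 1: $\bar u(x,t)\le Ce^{\nu t}$ for $|x|\le\delta$ and $t\in\mathbb R$.**

We first find $\nu'>\nu$ and a compactly supported $\chi$ with $0\le\chi\le1$, $\int\chi>0$ and $\mathcal L\chi\ge\nu'\chi$.

If $\nu<a_+-1$, take $\nu'\in(\nu,a_+-1)$ and any bump function supported in $\{a-1>\nu'\}$.

Otherwise take $\nu'\in(\nu,\Lambda)$, so that $\beta=1+\nu'-a$ is bounded away from $0$. Since $\nu'<\Lambda$, for a large interval $I$ the compact self-adjoint operator $\zeta\mapsto\beta^{-1/2}J*(\beta^{-1/2}\zeta)$ on $L^2(I)$ has top eigenvalue greater than $1$. It has a corresponding eigenfunction $\zeta\ge0$, which is bounded. Let $\chi$ be a small multiple of $\beta^{-1/2}\zeta1_I$.

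Choose $\eta_0\in(0,1)$ such that $f(x,w)\ge(a(x)-\min\{\varepsilon,\nu'-\nu\})w$ for $w\le\eta_0$. Then $\min\{\eta e^{\nu t},\eta_0\}\chi$ is a subsolution of (1.1) for every $\eta>0$. By (2.3),
$$u(\cdot,t)\ge\min\{c\,\bar u(x,s)e^{\nu(t-s)},\eta_0\}\,\chi\qquad(|x|\le\delta,\ t\ge s+1).$$
If the claim failed, then $\bar u(x_n,s_n)e^{-\nu s_n}\to\infty$ along a sequence with $|x_n|\le\delta$, and necessarily $s_n\to-\infty$. This would give $u(\cdot,t)\ge\eta_0\chi$ for all $t$. By (2.3) and Lemma 2.1, $u\equiv1$, a contradiction.

**Step 2: $\bar u(x,s)\le Ce^{\nu s-px}$ for $x\le0$ and $s\in\mathbb R$.**

The function
$$W(y,t)=e^{\nu t-p(y-x)}\cos\big(\varepsilon(y-x-Vt)\big)$$
is the real part of $\exp\big((k(p+i\varepsilon)-2\varepsilon)t-(p+i\varepsilon)(y-x)\big)$. So it solves $W_t=HW+(\alpha-2\varepsilon)W$.

Let $w=W$ for $|y-x-Vt|\le R$, and $w=0$ elsewhere. Since $W\le0$ for $R\le|y-x-Vt|\le R+\delta$, the function $w$ is a subsolution of the same equation. For $0\le t\le\tau:=|x|/V$, it is supported in $\{y\le R\}$, and $w\le e^{pR}$ by (6.1).

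So for a small constant $c$, the function $c\,\bar u(x,s)w$ is a subsolution of (1.1) on $[0,\tau]$. By (2.3), it lies below $u(\cdot,s+1)$ at $t=0$. Comparison and Step 1 give
$$c\,\bar u(x,s)\,e^{\nu\tau+px}\le\bar u(0,s+1+\tau)\le Ce^{\nu(s+\tau)},$$
which is the claim.

**Step 3: conclusion.** Since $\bar u\le1$ and $p_*<p$, Step 2 gives $\bar u(x,s)\le Ce^{(\nu p_*/p)s-p_*x}$ for $x\le0$. On this half-line, $\bar u_t\le H\bar u+(\alpha+\varepsilon)\bar u$. Comparison, with Step 1 on $[0,\delta]$, yields
$$\bar u(x,t)\le Ce^{\nu t}+Ce^{(\nu p_*/p)s}\,e^{(k(p_*)+\varepsilon)(t-s)-p_*x}\qquad(x\le0,\ t\ge s).$$
By (6.1), the last term vanishes as $s\to-\infty$. Thus $\bar u(x,t)\le Ce^{\nu t}$ for all $x\le0$. For very negative $t$ this contradicts $u(-\infty,t)=1$. ∎

## 7. Proof of Theorem 4

The kernel will have two plateaus. After exponential tilting it has essentially two jump lengths, and at one particular tilt these resonate with the period of the medium.

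**Step 1: reduction.** Fix a smooth kernel $J$ satisfying (J) and non-increasing on $\mathbb R^+$. Fix also a smooth $1$-periodic $q$ with $\min q=0$. For $a=\alpha+q$ and $\lambda=k_\alpha(p)$, the equation $\mathcal L\phi=\lambda\phi$ reads
$$J*\phi+q\phi=M(p)\phi,$$
and $\lambda>a_+$ means $M(p)>1+\max q$. We consider only such $p$.

By uniqueness, $\phi_\lambda(x+1)=e^{-\Gamma(p)}\phi_\lambda(x)$, where $\Gamma(p)>0$ does not depend on $\alpha$. Thus $P_\lambda=\Gamma(p)(y-x)+O(1)$. By (3.3), $\Gamma$ is a concave function of $M(p)$, so it is locally Lipschitz in $p$.

Suppose that Theorem 4 is false. Let $\Gamma$ be differentiable at $p$, and choose $\alpha$ with $p_*(\alpha)=p$. Then $\lambda_*(\alpha)>a_+$, so $\lambda_c\ge\lambda_*(\alpha)$. By Lemma 3.3, $\Gamma/k_\alpha$ is increasing immediately to the left of $p$. Hence
$$\frac{\Gamma'(p)}{\Gamma(p)}\ge\frac{k_\alpha'(p)}{k_\alpha(p)}=\frac1p.$$
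It follows that $p/\Gamma(p)$ is non-increasing for every such pair $(J,q)$. We now construct a pair for which this fails.

**Step 2: a model with two jumps.** Let $\psi_0$ be smooth, positive, $1$-periodic and non-constant. Put
$$Q_0=\max\frac{\psi_0''}{\psi_0},\qquad Q=Q_0-\frac{\psi_0''}{\psi_0},\qquad Q_1=\int_0^1Q=Q_0-\int_0^1\Big(\frac{\psi_0'}{\psi_0}\Big)^2.$$
Then $\min Q=0$ and $0\le Q_1<Q_0$. Choose a small $\tau>0$ and numbers $r_0,r_1$ with
$$\frac{Q_1}{e^{-\tau}+2e^{-2\tau}}<r_1<r_0<\frac{Q_0}3.$$
Let $\chi$ be a $1$-periodic solution of $(e^{-2\tau}-e^{-\tau})\chi'=Q_1-Q$.

For small $\eta>0$, set $z_1=1+\eta$, $z_2=2-\eta$, and
$$S\psi(x)=\psi(x-z_1)+\psi(x-z_2),\qquad m(s)=e^{sz_1}+e^{sz_2},\qquad\psi_1=e^{\tau x}(1+\eta\chi).$$
Periodicity and Taylor expansion give, uniformly in $x$,
$$\frac{S\psi_0}{\psi_0}+\eta^2Q=m(0)+\eta^2Q_0+O(\eta^3),\qquad\frac{S\psi_1}{\psi_1}+\eta^2Q=m(-\tau)+\eta^2Q_1+O(\eta^3).$$
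Since $m'(0)=3$ and $m'(-\tau)=e^{-\tau}+2e^{-2\tau}+O(\eta)$, we can fix $\eta$ so small that $\psi_1>0$, $\eta^2\max Q<m(-\tau)$, and
$$\min_x\Big(\frac{S\psi_0}{\psi_0}+\eta^2Q\Big)>m(\eta^2r_0),\qquad\max_x\Big(\frac{S\psi_1}{\psi_1}+\eta^2Q\Big)<m(-\tau+\eta^2r_1). \tag{7.1}$$

**Step 3: the kernel.** Let $\zeta$ be smooth and non-increasing, with $\zeta=1$ on $(-\infty,-1]$, $\zeta>0$ on $(-\infty,0)$, and $\zeta=0$ on $[0,\infty)$. For large $N$ let
$$J(z)=Z_N^{-1}\sum_{i=1}^2e^{-Nz_i}\,\zeta\big(N(|z|-z_i)\big),$$
where $Z_N=O(e^{-N})$ is the normalizing constant. This kernel is smooth, even, and non-increasing on $\mathbb R^+$.

Put $c_N=(NZ_N)^{-1}\int e^y\zeta(y)\,dy$. As $N\to\infty$, we have $c_N\to\infty$ and
$$c_N^{-1}e^{Nz}J(z)\,dz\rightharpoonup\delta_{z_1}+\delta_{z_2}.$$
So $M(N+s)=c_N(m(s)+o(1))$ for each $s$. With $\Psi_i=e^{-Nx}\psi_i$, we also have, uniformly in $x$,
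$$\frac{J*\Psi_i}{\Psi_i}=c_N\Big(\frac{S\psi_i}{\psi_i}+o(1)\Big)\qquad(i=0,1).$$

Set
$$q=c_N\eta^2Q,\qquad p_0=N+\eta^2r_0,\qquad p_1=N-\tau+\eta^2r_1<p_0.$$
For large $N$ we have $M(p_1)>1+\max q$, and (7.1) gives
$$J*\Psi_0+q\Psi_0\ge M(p_0)\Psi_0,\qquad J*\Psi_1+q\Psi_1\le M(p_1)\Psi_1.$$
By Lemma 3.2, $\Gamma(p_0)\le N$ and $\Gamma(p_1)\ge N-\tau$. For large $N$, therefore,
$$\frac{p_0}{\Gamma(p_0)}\ge1+\frac{\eta^2r_0}N>1+\frac{\eta^2r_1}{N-\tau}\ge\frac{p_1}{\Gamma(p_1)}.$$
This contradicts Step 1. ∎
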